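\documentclass[aps,prb,onecolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Griffiths-McCoy singularities of diluted quantum magnets in $d$ dimensions:\\
Fr\'echet statistics and violation of power-law scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bond-diluted transverse-field Ising model in weak random fields, in any dimension
$d$ and at any concentration below the percolation threshold. The integrated density of
excitations is proved to be regularly varying at zero energy. As a consequence the lowest
excitations of a large sample form a Poisson process and the gap follows the Fr\'echet law, as
conjectured for $d\ge2$, where the model is interacting. The scaling form usually attached to this
law is shown to fail: the density of states is not a pure power, and $L^z$ times the gap of a
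sample of size $L$ diverges. This holds for all $d\ge3$, and for $d=2$ apart from one borderline
case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A disordered quantum magnet can be gapless far from its critical point. Even deep in the
paramagnetic phase a large sample contains rare regions which are locally ordered, and the
tunneling frequency of such a region is exponentially small in its mass. These slow degrees of
freedom produce the Griffiths-McCoy singularities\cite{griffiths,reviews}. In the standard scaling
description\cite{scaling} the number of excitations per site below the energy $E$, and the gap
$E_1$ of a sample of linear size $L$, behave as
\be
N(E)\simeq A E^{d/z},\qquad E_1\sim L^{-z},
\label{scaling}
\ee
with a nonuniversal dynamical exponent $z$. If distant rare regions are independent, then
$v={\rm const}\times E_1L^z$ should have the density
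\be
P(v)=\frac dz\,v^{d/z-1}\exp(-v^{d/z}),
\label{frechet}
\ee
known in this context as the Fr\'echet law.

For chains this picture is well established. It follows from the strong disorder renormalization
group\cite{fisher,jli}, and Igl\'oi and Kov\'acs\cite{ik} derived it for free-fermion chains
in the whole Griffiths phase by the Dyson-Schmidt method. Later work on chains includes rigorous
bounds on the density of states\cite{demoor} and on the gap\cite{juhasz}, and a numerical study of
finite-size corrections\cite{kpi}.

References [\onlinecite{jli}] and [\onlinecite{ik}] conjecture that Eq.~(\ref{frechet}) also holds
in higher dimensions. The evidence so far is numerical\cite{jli,kihigh}. For the diluted
model\cite{ss}, in which the rare regions are percolation clusters, the closest study is
Ref.~[\onlinecite{kigeom}], which takes Eqs.~(\ref{scaling}) and (\ref{frechet}) as its starting
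point. The rigorous results we know of concern the decay of correlations\cite{ckp}, the splitting of
a single ordered system\cite{lapa}, or the mass of the largest percolation cluster\cite{hr}.
Estimates of this kind cannot give Eq.~(\ref{frechet}), even if they fix $z$. A limit law requires
the ratio $N(vE)/N(E)$. One therefore has to follow an exponentially small many-body splitting up
to a factor $1+o(1)$, summed over all shapes of the rare region.

Here we carry this out for the bond-diluted model in weak random fields, in every dimension. We
prove that the gap has the limit law (\ref{frechet}). We also prove that for $d\ge2$, with one
borderline case left open, its scale is {\it not} $L^{-z}$ and there is no amplitude $A>0$ in
Eq.~(\ref{scaling}). No renormalization group approximation is made.

The model and the results are stated in Sec.~\ref{sec:model}. Section~\ref{sec:gap} contains
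inequalities for the gap of a single cluster, from which the density of states is obtained in
Sec.~\ref{sec:dos}. Finite samples and the specific heat are treated in Sec.~\ref{sec:finite}, and
Sec.~\ref{sec:disc} is a discussion.

\section{Diluted quantum Ising model}
\label{sec:model}

\subsection{Hamiltonian and low-energy states}

On the lattice $\mathbb Z^d$ we consider
\be
\cH=-\sum_{\langle ij\rangle}J_{ij}\sigma^x_i\sigma^x_j-\sum_i h_i\sigma^z_i
\ee
with independent random parameters. A bond is absent ($J_{ij}=0$) with probability $1-p$, where
$0<p<p_c$ and $p_c$ is the percolation threshold. Otherwise $J_{ij}$ is drawn from an arbitrary
distribution on a finite interval $[1,\bar J]$. The fields have the density
\be
\rho(h)=h^{a-1}\rho_0(h),\qquad 0<h\le h_0,\qquad 0<a\le1,
\label{rho}
\ee
with $\rho_0$ positive and Lipschitz continuous on $[0,h_0]$. This includes the box distribution
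($a=1$) and the broader power laws. We assume $h_0\le e^{-2}h_*$, where the constant $h_*$
introduced below depends only on $d$.

The sample splits into finite connected components. By a {\it cluster} $G$ we mean any finite
connected graph of present bonds, together with its couplings and fields; $n=|G|$ is its number of
sites. The parity $\cP=\prod_i\sigma_i^z$ of a cluster is conserved. By the Perron-Frobenius
theorem each parity sector has a unique ground state, $\psi_\pm$, with positive components in the
$\sigma^z$ basis, and their energies satisfy ${\cal E}_+<{\cal E}_-$. We write
\be
\Delta={\cal E}_--{\cal E}_+,\qquad \Gamma=-\ln\Delta .
\ee

To control the other levels we use a theorem of Yarotsky\cite{yarotsky}. Consider, in any finite
volume of $\mathbb Z^d$, a sum of on-site Hamiltonians with unique ground states and gaps at
least 1, perturbed by terms of fixed finite range and norm at most $\epsilon$ per site. There are
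constants $c_1',c_2'$, depending only on the range, such that for $\epsilon<c_1'$ the ground state is
unique and the gap is at least $1-c_2'\epsilon$. Translation invariance is not required.

In the bond variables $\tau_e=\sigma_i^x\sigma_j^x$ the even sector of $G$ is an invariant subspace
of the unconstrained model
$-\sum_eJ_e\tau_e-\sum_ih_i\prod_{e\ni i}\hat\tau_e$, where $\hat\tau_e$ flips $\tau_e$. The
unperturbed gaps of this model are at least 2, so the theorem applies to it for weak fields of
either sign. Its ground state lies in our subspace by continuity from $h=0$. The odd sector is
mapped to the even one, with $h_i\to-h_i$ for one site, by conjugation with $\sigma_i^x$. Hence there
is $h_*=h_*(d)\le1/2$ such that, for every cluster with fields $h_i\le h_*$,
\be
\mbox{in each parity sector all other levels lie at least 1 above }{\cal E}_\pm .
\label{gap}
\ee
Below the energy 1, the excitation energies of a sample are therefore sums of the gaps $\Delta$ of
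distinct components.

\subsection{Results}

Let $[\dots]_{\rm av}$ denote the disorder average for the component of the origin. The number of
elementary excitations per site with energy at most $E$ is
$N(E)=[n^{-1}{\bf 1}(\Delta\le E)]_{\rm av}$. The dynamical exponent is defined by
\be
\gamma\equiv\frac dz=\sup\left\{s:\ [\Delta^{-s}]_{\rm av}<\infty\right\}.
\label{gamma}
\ee
Under the assumptions above we prove three statements.

{\it (I) Density of states.} In every dimension $0<\gamma<a$, and for every $v>0$
\be
\lim_{E\to0}\frac{N(vE)}{N(E)}=v^{\gamma}.
\label{RV}
\ee

{\it (II) Extreme statistics.} Let $E_1\le E_2\le\dots$ be the gaps of the components of a cube of
side $L$ with free boundaries, so that $E_1$ is the gap of the sample. Let
$e_L=\sup\{E:N(E)\le L^{-d}\}=L^{-z+o(1)}$. As $L\to\infty$ the points $E_q/e_L$ converge to a
Poisson process of intensity $\gamma v^{\gamma-1}dv$. In particular $E_q/e_L$ has the limit law
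with density
\be
P_q(v)=\frac{\gamma}{(q-1)!}\,v^{q\gamma-1}\exp(-v^\gamma),
\label{Pq}
\ee
which for $q=1$ is Eq.~(\ref{frechet}).

{\it (III) Violation of power-law scaling.} For every
\be
\theta<\theta_*=1-\frac1d-\min(\gamma,a-\gamma)
\label{theta}
\ee
we have, for small $E$ and large $L$,
\be
N(E)\le E^{d/z}\,|\ln E|^{-\theta},\qquad e_L\ge L^{-z}(\ln L)^{\theta/\gamma}.
\label{log}
\ee
Since $\min(\gamma,a-\gamma)\le a/2\le1/2$, the exponent $\theta_*$ is positive for all $d\ge3$, and
for $d=2$ unless $a=1$ and $\gamma=1/2$. Whenever it is positive, $N(E)/E^{d/z}\to0$ and
$E_1L^z\to\infty$ in probability.

Below, $c$ and $C$ are positive constants which depend only on $d$ and on the disorder
distribution, and which may change from line to line.

\section{Gap of a single cluster}
\label{sec:gap}

In this section $G$ is a fixed cluster with arbitrary fields in $(0,h_*]$. The aim is to show that
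$\Delta$ is proportional to a field $h_i$ as soon as $h_i\ll1/\Gamma$, and that it is approximately
multiplicative when clusters are cut or joined.

\subsection{Two copies of the cluster}

We use Ginibre's method of duplicated spins\cite{ginibre}. Write $\sigma^z=1-2\nu$ and
$\sigma^x=b+b^\dagger$, with $\nu=b^\dagger b$, and mark the operators of a second copy of $G$ by
primes. At each site we take the basis
\be
u_\pm=(|00\rangle\pm|11\rangle)/\sqrt2,\qquad v_\pm=(|10\rangle\pm|01\rangle)/\sqrt2 ,
\ee
and we call a vector or an operator {\it nonnegative} if all its entries in the resulting product
basis are nonnegative. The operator $\sigma^z+\sigma'^z$ maps $u_\pm$ to $2u_\mp$. The operators
$X^\pm=\sigma^x\pm\sigma'^x$ map $u_\pm$ to $2v_\pm$ and $v_\pm$ to $2u_\pm$. All their other
entries vanish. Since
\be
\sigma_i^x\sigma_j^x\pm\sigma_i'^x\sigma_j'^x=\tfrac12\left(X_i^+X_j^\pm+X_i^-X_j^\mp\right),
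\label{bond}
\ee
the operator $e^{-\beta(\cH+\cH')}$ is nonnegative. Apply it to the nonnegative vectors
$X_i^\pm|0\dots0\rangle|0\dots0\rangle$ and let $\beta\to\infty$. This shows that both vectors
$\Psi_\pm=\psi_-\otimes\psi_+\pm\psi_+\otimes\psi_-$ are nonnegative.

Now take the matrix element between $\Psi_+$ and $\Psi_-$ of the nonnegative operator
$|v_-\rangle\langle v_+|=\frac12(\nu-\nu'+b^\dagger b'-bb'^\dagger)$ at site $i$. With
$\alpha=\langle\psi_-|b_i^\dagger|\psi_+\rangle$ and $\bar\alpha=\langle\psi_-|b_i|\psi_+\rangle$ the
result is
\be
\langle\psi_-|\nu_i|\psi_-\rangle-\langle\psi_+|\nu_i|\psi_+\rangle-(\alpha^2-\bar\alpha^2)\ge0 .
\ee
The first two terms give $\frac12\partial\Delta/\partial h_i$. The local moment is
$\mu_i=\langle\psi_-|\sigma_i^x|\psi_+\rangle=\alpha+\bar\alpha$, and the commutator
$[\cH,\sigma^x_i]=2h_i(b_i^\dagger-b_i)$ yields $\Delta\mu_i=2h_i(\alpha-\bar\alpha)$. Therefore
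\be
\frac{\partial\ln\Delta}{\partial\ln h_i}\ge\mu_i^2 .
\label{diff}
\ee
This inequality holds on any connected ferromagnetic graph and at any field strength.

The sum rule
$\langle\psi_+|\sigma_i^x(\cH-{\cal E}_+)\sigma_i^x|\psi_+\rangle=2h_i\langle\sigma_i^z\rangle\le2h_i$
gives $\Delta\le2h_i\le1$. Together with Eq.~(\ref{gap}) it also gives $\mu_i^2\ge1-2h_i$. Hence
\be
\Delta\,e^{2h_i}/h_i\ \mbox{ is nondecreasing in }h_i\in(0,h_*].
\label{mono}
\ee
Raising all the fields to $h_*$ we find
\be
\Delta\le\prod_{i\in G}\frac{eh_i}{h_*},\qquad\mbox{so that}\quad\Gamma\ge n\quad\mbox{if all }h_i\le h_0 .
\label{mass}
\ee

Next consider $Y_\beta={\rm tr}\,\cP e^{-\beta\cH}/{\rm tr}\,e^{-\beta\cH}\in[0,1]$, for a graph
which need not be connected. Its derivative with respect to $J_{ij}$ is $\beta/2$ times the
two-copy thermal average of $(\cP-\cP')(\sigma_i^x\sigma_j^x-\sigma_i'^x\sigma_j'^x)$. The operator
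$\cP'$ is nonnegative and $\cP$ has the same entries up to signs, so $\cP'-\cP$ is nonnegative. By
Eq.~(\ref{bond}), $Y_\beta$ thus decreases when bonds are added. For a cluster
$1-Y_\beta\simeq2e^{-\beta\Delta}$ as $\beta\to\infty$, and we conclude that
\be
\Delta(G)\le\Delta(G')\quad\mbox{if }G'\subset G .
\label{subgraph}
\ee

Let $G$ consist of two disjoint clusters $G_1,G_2$ joined by additional bonds, with all
$h_i\le h_0$, and put $\Sigma=\Gamma(G_1)+\Gamma(G_2)\ge n$. Then
\be
\Gamma(G)\ge\Sigma-\ln\Sigma-C .
\label{glue}
\ee
To see this take $\beta=2\Sigma$. By Eq.~(\ref{gap}), for each of the three clusters $Y_\beta$ differs
from $\tanh(\beta\Delta/2)$ by at most $2^{n+1}e^{-\beta}\le2e^{-\Sigma}$. The inequality
$Y_\beta(G)\le Y_\beta(G_1)Y_\beta(G_2)$ then gives
$\tanh[\beta\Delta(G)/2]\le(\beta^2+2)e^{-\Sigma}$. By Eq.~(\ref{subgraph}) the argument of the
$\tanh$ is at most $\Sigma e^{-\Sigma/2}<1$, and Eq.~(\ref{glue}) follows.

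\subsection{Frozen spins}

Let $U$ be a nonempty set of sites, and freeze their spins $\sigma^x_j$ to values
$\zeta_j=\pm1$. Let $K(\zeta)$ be the Hamiltonian of the remaining spins, including their bonds to
$U$. Denote by $\phi_\pm$ its normalized ground states for $\zeta\equiv\pm1$, chosen positive in the
$\sigma^x$ basis, and by $K_0$ their common energy. The overlap
\be
w_U=\langle\phi_-|\phi_+\rangle
\ee
(equal to 1 if $U=G$) does not depend on the fields on $U$ or on the bonds within $U$. It factorizes
over the connected parts of $G\setminus U$.

For a path $\zeta(\tau)$ with finitely many jumps, equal to $+1$ for $\tau<0$ and to $-1$ for
$\tau>\beta$, define the time-ordered amplitude
\be
Z[\zeta]=\langle\phi_-|\,{\rm T}\exp\Big(-\int_0^\beta[K(\zeta(\tau))-K_0]\,d\tau\Big)|\phi_+\rangle .
\ee
If all the spins of $U$ flip once and simultaneously, then $Z=w_U$. By the Trotter formula $Z$ is a
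limit of ratios of partition functions of classical ferromagnets in space-time, in which $\zeta$
acts as an external field. The FKG inequality\cite{fkg} makes all mixed derivatives of $\ln Z$ with
respect to this field nonnegative, so that
\be
Z[\zeta]\,Z[\zeta']\le Z[\zeta\vee\zeta']\,Z[\zeta\wedge\zeta'],
\label{fkg}
\ee
where $\vee$ and $\wedge$ are the pointwise maximum and minimum. Moreover, $Z$ is continuous in the
jump times and invariant under time translations and under the reflections
$\zeta(\tau)\to-\zeta(2\tau_0-\tau)$. We claim that the simultaneous flip is optimal:
\be
Z[\zeta]\le w_U .
\label{flat}
\ee

By continuity we may restrict the jumps to a grid of spacing $\delta$ in $[0,\beta]$. Among these
finitely many paths choose a maximizer $\zeta$ which is minimal in the pointwise order, and let
$\zeta'(\tau)=\zeta(\tau-\delta)$. Then $\zeta\wedge\zeta'$ belongs to the class and
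$\zeta\vee\zeta'$ is a translate of a member. By Eq.~(\ref{fkg}), $\zeta\wedge\zeta'$ is also a
maximizer. Hence $\zeta\le\zeta'$, which means that each spin flips exactly once.

Now let $\zeta'$ be the reflection of such a path about the midpoint of the interval spanned by its
flip times. Then $\zeta\vee\zeta'$ and $\zeta\wedge\zeta'$ are reflections of each other, so
$Z[\zeta]\le Z[\zeta\vee\zeta']$. The flip times of $\zeta\vee\zeta'$ span an interval at most half
as long. Iterating, we obtain Eq.~(\ref{flat}).

We also need lower bounds on the gap. Freeze $U$ to an Ising variable $g_1$ for $\tau<0$ and to
another one, $g_2$, for $\tau>0$. Then $\langle g_1g_2\rangle=(1-w_U)/(1+w_U)$. By the second
Griffiths inequality\cite{ginibre}, $w_U$ decreases under any added ferromagnetic coupling, and in
particular when the cluster is enlarged.

For $U'\supset U$, add infinite couplings which tie the $m$ spins of $U'\setminus U$ to $g_1$ for
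$\tau<0$ and to $g_2$ for $\tau>1$, and expand in their fields on $[0,1]$. Only $2dm$ bonds are
affected, so the Boltzmann factor of each path is within $e^{\pm4d\bar Jm}$ of that of the
simultaneous flip (for $g_1\ne g_2$) or of the constant path (for $g_1=g_2$). Consequently
$w_U\ge w_{U'}\,e^{-8d\bar Jm}\prod_{j\in U'\setminus U}\tanh h_j$.

Finally, first-order degenerate perturbation theory gives $\Delta/h_i\to2w_{\{i\}}$ as $h_i\to0$.
From Eq.~(\ref{mono}) we get
\be
\Delta\ge2h_ie^{-2h_i}\,w_{\{i\}} .
\label{lower1}
\ee
With $c_0=e^{-8d\bar J}/2$, the last two bounds combine to
\be
\prod_{j\in G}(c_0h_j)\le\omega_U\le\Delta,\qquad\mbox{where}\quad
\omega_U\equiv w_U\prod_{j\in U}(c_0h_j).
\label{omega}
\ee

\subsection{Upper bound for weak local fields}

Suppose that $\sum_{j\in U}h_j\le1/2$. We show that for $\beta>\beta_1\ge2$
\be
(\beta-\beta_1)\,\Delta\le2\,{\rm artanh}\Big(w_U\prod_{j\in U}\sinh\beta h_j\Big)+2e^{-\beta_1/2},
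\label{upper}
\ee
provided that the argument of artanh is less than 1.

Let $\Omega_\pm$ be the state in which $U$ is frozen to $\pm1$ and the other spins are in
$\phi_\pm$. These are eigenstates of the cluster with the fields on $U$ switched off, and we choose
their energy as the zero of energy. They are ground states, because in the $\sigma^z$ basis the
off-diagonal entries of $K(\zeta)$ are bounded in modulus by those of $K(+1)$, which are
nonpositive. Thus ${\cal E}_+\ge-1/2$.

Expand $A_\pm(\beta)=\langle\Omega_\pm|e^{-\beta\cH}|\Omega_+\rangle$ in the fields on $U$. All terms
are nonnegative, and the bonds within $U$ contribute factors at most 1. By Eq.~(\ref{flat}),
\be
A_+\ge1,\qquad0\le A_-\le w_U\prod_{j\in U}\sinh\beta h_j .
\ee
The combinations $B_\pm=A_+\pm A_-$ are the expectation values of $e^{-\beta\cH}$ in the normalized
states $(\Omega_+\pm\Omega_-)/\sqrt2$ of parity $\pm$. Their spectral decompositions and
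Eq.~(\ref{gap}) give
\be
B_-(\beta)\le e^{-(\beta-\beta_1){\cal E}_-}B_-(\beta_1),\qquad
B_+(\beta)\ge e^{-(\beta-\beta_1){\cal E}_+}\big[B_+(\beta_1)-e^{-\beta_1/2}\big].
\ee
Since $B_+(\beta_1)\ge\max[1,B_-(\beta_1)]$, it follows that
$B_+(\beta)/B_-(\beta)\ge e^{(\beta-\beta_1)\Delta}(1-e^{-\beta_1/2})$. Taking the logarithm proves
Eq.~(\ref{upper}).

We record two consequences, for a large parameter $t_0$ and a fixed $\eta>0$. First take
$U=\{i\}$, $\beta_1=8t_0$ and $\beta=t_0^{1+\eta/2}$. Then
\be
\Delta\le2h_iw_{\{i\}}\big(1+Ct_0^{-\eta/2}\big)\quad\mbox{if }h_i\le t_0^{-1-\eta}\mbox{ and }\Gamma\le3t_0 ,
\label{upper1}
\ee
which matches Eq.~(\ref{lower1}). Second, let $|U|\le t_0$, and let $G^U$ be the cluster obtained
from $G$ by multiplying the fields on $U$ by $t_0^{-2}$. With $\beta_1=8t_0$ and $\beta=16t_0$ we
obtain
\be
\Delta(G^U)\le\max\big[\omega_U(G),e^{-4t_0}\big].
\label{upperU}
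\ee

\section{Density of states at low energies}
\label{sec:dos}

Let $W$ be the number density of the components of the infinite sample, regarded as a measure on
clusters modulo translations. A graph has the weight $p$ for each of its bonds and $1-p$ for each
other lattice bond touching it, times the distribution of its couplings and fields. The component
of the origin has the distribution $nW$. We put
\be
F(t)=W(\Gamma\ge t)=N(e^{-t}),\qquad f(t)=[{\bf 1}(\Gamma\ge t)]_{\rm av}\ge F(t).
\ee
Statement (I) says that $F(t+s)/F(t)\to e^{-\gamma s}$ for fixed $s$. We establish this first on the
exponential scale, then for shifts $s$ of the order of a power of $\ln t$, and finally for fixed
$s$.

\subsection{The dynamical exponent}
\label{sec:exponent}

Two operations on clusters will be used repeatedly.

{\it Weakening.} Multiply $m$ specified fields by $\lambda\le1$. By Eq.~(\ref{mono}) this raises
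$\Gamma$ by at least $m(\ln\lambda^{-1}-1)$. By Eq.~(\ref{rho}) it multiplies the weight of any set
of configurations by at least $(c\lambda^a)^m$.

{\it Joining.} For a cluster $G_1$ with $n_1$ sites there is a lattice axis along which its
projection has at least $n_1^{1-1/d}$ points (the Loomis-Whitney inequality\cite{lw}). A second
cluster $G_2$ can therefore be shifted transversally in at least $n_1^{1-1/d}$ ways such that the two
projections overlap. For each shift, slide $G_2$ in from far away along the axis until on some
lattice line just one empty site $o$ separates it from $G_1$. Connect $o$ to its two neighbors on
this line. The new cluster has weight at least $cW(G_1)W(G_2)$. Knowing this cluster, the site $o$,
and which side is $G_1$, one recovers $G_1$, $G_2$ and the shift. The construction is adapted from
Madras's argument for lattice animals\cite{madras95}.

Weakening one field gives
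\be
F(t+s)\ge ce^{-as}F(t),\qquad s\ge0 .
\label{weak}
\ee
For $p<p_c$ the mass of the component of the origin has an exponential tail\cite{grimmett}. Hence
$f(t)\le KtF(t)+Ce^{-cKt}$ for every $K$. Taking $K$ large and using Eq.~(\ref{weak}), we find
\be
F(t)\le f(t)\le CtF(t),\qquad t\ge1 .
\label{Ff}
\ee

Now join two clusters with $\Gamma\ge t$ and $\Gamma\ge s$, where $t,s\ge1$. By
Eqs.~(\ref{subgraph}) and (\ref{glue}) the result has $\Gamma\ge t+s-\ln(t+s)-C$. A cluster of mass
$n$ is produced in at most $2n$ ways, so $f(t+s-\ln(t+s)-C)\ge cF(t)F(s)$. With Eqs.~(\ref{weak})
and (\ref{Ff}) this becomes
\be
F(t+s)\ge(t+s)^{-C}F(t)F(s).
\label{super}
\ee
If a nonnegative sequence obeys $x_{n+m}\le x_n+x_m+C\ln(n+m)$, then $x_n/n$ converges\cite{dbe}.
Since $F$ is monotone, we obtain
\be
F(t)=e^{-\gamma t+o(t)},
\label{rate}
\ee
and by Eq.~(\ref{Ff}) this $\gamma$ is the one in Eq.~(\ref{gamma}).

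By Eq.~(\ref{omega}), $\Delta^{-s}\le\prod_j(c_0h_j)^{-s}$. The average of this product is finite
for small $s$ because the mass has an exponential tail, so $\gamma>0$. On the other hand, the
component of the origin contains a given chain of $n$ sites with probability $p^{n-1}$. Therefore
$[\Delta^{-s}]_{\rm av}\ge p^{n-1}[(h_*/eh)^s]_{\rm av}^n$ for all $n$. This is unbounded in $n$ for
some $s<a$, so $\gamma<a$.

We fix a number $\gamma'\in(\gamma,a)$. By Eq.~(\ref{omega}) and Markov's inequality, the clusters
with $\Gamma\ge t$ and $n<c_1t$ have weight at most $C^{c_1t}e^{-\gamma't}$. For a small fixed
$c_1>0$ this is $o(F(t))$. Those with $n>2t$ have weight at most $F(2t)=o(F(t))$ by
Eq.~(\ref{mass}). Up to a vanishing fraction, the clusters which contribute to $F(t)$ thus satisfy
\be
c_1t\le n\le2t .
\label{typical}
\ee

\subsection{Cutting a rare region}
\label{sec:cut}

Let $t_0\to\infty$ and $R=\lceil\ln^2t_0\rceil$. We prove that
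\be
\ln\frac{F(t+s)}{F(t)}=-\gamma s\,[1+o(1)]\quad\mbox{uniformly for }
s\ge R^{d+3/2},\ \ t_0/2\le t<t+s\le2t_0 .
\label{meso}
\ee
The lower bound follows from Eqs.~(\ref{super}) and (\ref{rate}), since $\ln t_0=o(s)$. For the
upper bound we remove from the rare region a piece with a small boundary.

Let $t\in[t_0/2,2t_0]$, and suppose that the component $G$ of the origin has $\Gamma\ge t$ and
satisfies Eq.~(\ref{typical}). This event has probability at least $F(t)/2$. Let $o$ be a site of
$G$ at the largest graph distance $\ell$ from the origin; by Eq.~(\ref{typical}), $\ell\gg R$. The
balls $B_r$ around $o$ in the graph distance satisfy $r<|B_r|\le(2r+1)^d$. Hence there is an
$r\in[R,2R)$ with
\be
|B_{r+1}|-|B_{r-1}|\le C\,\frac{\ln R}{R}\,|B_{r-1}| ,
\label{ball}
\ee
since otherwise, for large $C$, the volume would grow faster than is allowed.

Let $G_1$ be the component of the origin in $G\setminus B_r$, and let $G_2$ be the subgraph on the
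remaining sites. It is connected and contains $B_r$. A shortest path from the origin to a site of
$G_2$ meets $B_r$ after at least $\ell-r$ steps, so $G_2\subset B_{2r}$. Its mass therefore
satisfies $R\le n_2\le(8R+1)^d$. Let $U_1\subset G_1$ and $U_2\subset G_2$ be the endpoints of the
bonds between the two parts, and let $U=U_1\cup U_2$. These sites lie in $B_{r+1}\setminus B_{r-1}$,
so $|U|\le Cn_2\ln R/R$.

By Eq.~(\ref{omega}) and the factorization of the overlap,
\be
\omega_{U_1}(G_1)\,\omega_{U_2}(G_2)=\omega_U(G)\le e^{-t}.
\ee
Put $y=\lfloor-\ln\omega_{U_2}(G_2)\rfloor$. Equations (\ref{mass}) and (\ref{omega}) give
$y\ge n_2\ge R$. Thus
\be
\omega_{U_1}(G_1)\le e^{-(t-y-1)},\qquad\omega_{U_2}(G_2)\le e^{-y},\qquad
|U|\ln t_0\le Cy\,\frac{\ln R}{\sqrt R}=o(y).
\ee
For given $y$, the number of possible pairs $(U_1,U_2)$ is at most $t_0^{C\max|U|}=e^{o(y)}$.

Fix $y$, $U_1$ and $U_2$. Then $G_1$ is the component of the origin in the lattice with $U_2$
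removed. Once it is revealed, the fields outside it and the bonds not touching it still have their
original distribution. The probability of the two conditions is therefore at most
$\Pi_1\Pi_2$. Here $\Pi_1$ is the unconditioned probability that some cluster contains $U_1$ and
has $\omega_{U_1}\le e^{-(t-y-1)}$. Likewise, $\Pi_2$ is the probability that some cluster of mass
at most $(8R+1)^d$ contains $U_2$ and has $\omega_{U_2}\le e^{-y}$.

If a cluster satisfies such a bound on $\omega$, then so does the whole component containing it.
Weakening the fields on $U_1$ or $U_2$ by $t_0^{-2}$ turns the bound into one on the gap of that
component, by Eq.~(\ref{upperU}), at the cost $t_0^{C|U|}=e^{o(y)}$. Hence
\be
\Pi_1\le e^{o(y)}f(t-y-1),\qquad\Pi_2\le e^{o(y)}f(y)\quad(y\le R^{d+1}).
\ee
By Eqs.~(\ref{weak}), (\ref{Ff}) and (\ref{rate}), each $y\le R^{d+1}$ thus contributes at most
$e^{-\gamma y+o(y)}F(t-y)$.

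For $y>R^{d+1}$ we sum instead over the at most $C^{R^d}$ possible graphs $G_2$ and use the lower
bound in Eq.~(\ref{omega}). This gives $\Pi_2\le C^{R^d}e^{-\gamma'y}=e^{-\gamma'y+o(y)}$. We also
have $f(t-y-1)\le e^{\gamma y+o(y)}F(t)$, by Eqs.~(\ref{Ff}) and (\ref{super}) if $y\le t-2$, and
by Eq.~(\ref{rate}) otherwise. Since $\gamma'>\gamma$, these $y$ contribute $o(F(t))$ in total. We
arrive at
\be
F(t)\le4\sum_{y=R}^{R^{d+1}}e^{-\gamma y+o(y)}F(t-y).
\ee

It follows that for any $\delta>0$ and large $t_0$ there is a $y\in[R,R^{d+1}]$ with
$F(t)\le e^{-(\gamma-\delta)y}F(t-y)$. Iterate this from $t+s$ downwards until the argument is within
$R^{d+1}$ of $t$. As $F$ is monotone, $F(t+s)\le e^{-(\gamma-\delta)(s-R^{d+1})}F(t)$, which
completes the proof of Eq.~(\ref{meso}).

\subsection{The weakest fields of a rare region}
\label{sec:weakest}

It remains to exclude oscillations of $e^{\gamma t}F(t)$ on shorter scales. They are smoothed out
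by the weakest fields, on which the gap depends linearly. Put $k=R^{d+2}$ and
$\epsilon=t_0^{-1-\eta}$, with $\eta>0$ so small that
\be
(1+\eta)(a-\gamma)<1 .
\label{eta}
\ee
Call a field {\it tiny} if it is at most $\epsilon$, and let ${\cal G}$ be the set of clusters with
more than $k$ tiny fields. Throughout this subsection $|t-t_0|\le k$.

We first show that nearly all the contribution to $F(t)$ comes from ${\cal G}$. Let ${\cal B}$ be
the set of clusters outside ${\cal G}$ with $\Gamma\ge t$ and $n\ge c_1t$. In such a cluster choose
$k$ sites, which can be done in at least $(c_1t/k)^k$ ways, and weaken their fields by
$\lambda=\epsilon/h_0$. These fields become tiny. The image has at most $2k$ tiny fields, so it is
produced in at most $4^k$ ways. By Eq.~(\ref{meso}),
\be
W({\cal B})\Big(\frac{c_1t}{k}\Big)^k(c\lambda^a)^k\le4^kF\big(t+k\ln\lambda^{-1}-k\big)
\le4^k\lambda^{\gamma k[1+o(1)]}F(t).
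\ee
Thus $W({\cal B})/F(t)\le t_0^{k[-1+(1+\eta)(a-\gamma)+o(1)]}$, which tends to zero by
Eq.~(\ref{eta}).

For a cluster in ${\cal G}$ let $h_{(1)}<h_{(2)}<\dots$ be its ordered fields. Let $\hat\Gamma$ be
the value of $\Gamma$ after the $k$ smallest fields are raised to $h_{(k+1)}$, and let
\be
S=\sum_{j=1}^k\ln\frac{h_{(k+1)}}{h_{(j)}} .
\ee
Lower these fields back one at a time. By Eq.~(\ref{mono}) each step raises $\Gamma$ by at least
$\ln(h_{(k+1)}/h_{(j)})-2\epsilon$. As long as $\Gamma\le3t_0$, Eqs.~(\ref{lower1}) and
(\ref{upper1}) show that it raises $\Gamma$ by at most $\ln(h_{(k+1)}/h_{(j)})+Ct_0^{-\eta/2}$. Since
$kt_0^{-\eta/2}\to0$, we have uniformly on ${\cal G}$
\be
\Gamma\ge\hat\Gamma+S-o(1),\qquad\mbox{and}\quad\Gamma\le\hat\Gamma+S+o(1)\ \mbox{ if }\ \hat\Gamma+S\le2t_0 .
\label{additive}
\ee

Condition on the graph, the couplings, the positions of the $k$ smallest fields, and all the other
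fields. This fixes $\hat\Gamma$. The $k$ smallest fields are then independent, with density
proportional to $\rho$ on $(0,h_{(k+1)})$. Up to a factor $1+O(k\epsilon)$ in their joint density we
may take $\rho_0$ constant. Then $S$ is a sum of $k$ independent exponential variables of rate $a$,
and its tail is
\be
Q(s)=e^{-as}\sum_{j=0}^{k-1}\frac{(as)^j}{j!}\quad(s\ge0),\qquad Q(s)=1\quad(s<0).
\ee
For large $k$ this function obeys
\be
-a\le(\ln Q)'\le0,\qquad(\ln Q)''\ge-4a^2/k .
\label{Q}
\ee
To check this, put $x=as$ and let $\pi_j\propto x^j/j!$ be a probability distribution on
$0\le j<k$. Then $-(\ln Q)'=a\pi_{k-1}$ and
$-(\ln Q)''=a^2(\langle j\rangle-{\rm var}\,j)/x^2$. For $x\ge k/2$ the last expression is at most
$4a^2/k$. For $x<k/2$ we use $d\pi_{k-1}/dx\le\pi_{k-2}$, which is exponentially small in $k$.

Define
\be
\Phi(t)=\int_{\cal G}Q(t-\hat\Gamma)\,dW .
\ee
It inherits both bounds of Eq.~(\ref{Q}). For the second one, note that
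$Q(t-\hat\Gamma)e^{2a^2t^2/k}$ is log-convex in $t$, and that mixtures of log-convex functions are
log-convex. By the first bound, the shifts $o(1)$ in Eq.~(\ref{additive}) change $\Phi$ only by a
factor $1+o(1)$. Hence $F(t)=\Phi(t)[1+o(1)]$ uniformly for $|t-t_0|\le k$.

Let $\varphi=\ln\Phi$, $|t-t_0|\le k/2$, and $s=\pm\delta k$ with a fixed $\delta\in(0,1/2)$.
Equation (\ref{meso}) and the second bound give
\be
-\gamma s+o(k)=\varphi(t+s)-\varphi(t)\ge s\varphi'(t)-2a^2s^2/k .
\ee
Using both signs of $s$ we obtain $|\varphi'(t)+\gamma|\le2a^2\delta+o(1)$. As $\delta$ is
arbitrary, $\varphi'\to-\gamma$ uniformly. Therefore $F(t_0+s)/F(t_0)\to e^{-\gamma s}$ for every
fixed $s$, which proves statement (I). The idea of combining approximate log-convexity with a known
growth rate goes back to Kesten's ratio limit theorem for self-avoiding walks and to its extension to
lattice animals\cite{ratio}.

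\subsection{Logarithmic correction}
\label{sec:log}

In $d\ge2$ two rare regions can be joined in many ways, and this is incompatible with a pure power
law. Let ${\cal R}_t$ be the set of clusters with $t\le\Gamma\le t+K$ and $n\ge c_1t$. By statement
(I) and Eq.~(\ref{typical}) we can fix $K$ such that $W({\cal R}_t)\ge F(t)/2$ for large $t$. Join
two members of ${\cal R}_t$ in all the ways described in Sec.~\ref{sec:exponent}, of which there are
at least $(c_1t)^{1-1/d}$.

Each resulting cluster $G$ is produced at most $C\ln^dt$ times. Indeed, let $o\ne o'$ be two possible
joining sites. Let $G'$ be the part of $G\setminus o$ which does not contain $o'$, and $G''$ the part
of $G\setminus o'$ which contains $o$. Both belong to ${\cal R}_t$, and $G''$ consists of $G'$ joined
to a connected set $M$ which extends from $o$ to a neighbor of $o'$. Equations (\ref{mass}) and
(\ref{glue}) give $t+K\ge t+|M|-\ln(t+|M|)-C$. Hence $o$ and $o'$ are at distance at most
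$|M|\le C\ln t$.

If the field $h_o$ is unrestricted, Eqs.~(\ref{subgraph}) and (\ref{glue}) give
$\Gamma(G)\ge2t-\ln t-C$. Therefore
\be
F(2t-\ln t-C)\ge t^{1-1/d-o(1)}F(t)^2 .
\label{join1}
\ee

Alternatively we may require $h_o\le1/(32t)$, which costs a factor $ct^{-a}$. The overlap
$w_{\{o\}}(G)$ is the product of the overlaps $w_{\{o\}}(G_j+o)$, $j=1,2$, where $G_j+o$ denotes
$G_j$ with the site $o$ attached. These overlaps do not depend on $h_o$. Applying Eq.~(\ref{omega})
with $h_o=h_0$, and then Eq.~(\ref{subgraph}), we bound each of them by $C\Delta(G_j)\le Ce^{-t}$.
Equation (\ref{upper}) with $\beta_1=8t$ and $\beta=16t$ now gives $\Delta(G)\le Ce^{-2t}/t$.
Therefore
\be
F(2t+\ln t-C)\ge t^{1-1/d-a-o(1)}F(t)^2 .
\label{join2}
\ee

Let $\theta<\theta_*$ and $g(t)=t^\theta e^{\gamma t}F(t)$. We use Eq.~(\ref{join1}) if
$\gamma\le a-\gamma$, and Eq.~(\ref{join2}) otherwise. In both cases, for some $t'=2t+O(\ln t)$ and
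all large $t$,
\be
g(t')\ge t^{\theta_*-\theta-o(1)}g(t)^2\ge e\,g(t)^2 .
\ee
If $g(t)\ge1$ for some large $t$, then iteration produces points $t_j\to\infty$ with $t_j=O(2^j)$
and $\ln g(t_j)\ge2^j-1$. This contradicts Eq.~(\ref{rate}). Hence $g(t)<1$ for all large $t$,
which is the first inequality in Eq.~(\ref{log}). By Eq.~(\ref{RV}), $L^dN(e_L)\to1$, and the second
inequality follows by applying the first with a slightly larger $\theta$. This proves statement
(III).

\section{Finite samples and thermodynamic singularities}
\label{sec:finite}

Equation (\ref{RV}) implies $L^dN(ve_L)\to v^\gamma$, and Eq.~(\ref{rate}) implies
$e_L=L^{-z+o(1)}$. Fix $v$ and put $t=-\ln(ve_L)$, so that $f(t)\le CL^{-d}\ln L$ by
Eq.~(\ref{Ff}). We regard the cube as part of an infinite sample.

Components which reach the boundary of the cube can be ignored. By Eq.~(\ref{subgraph}), the
probability that any of them has $\Gamma\ge t$, whether or not it is truncated at the boundary, is at
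most $CL^{d-1}f(t)\to0$. Components of mass larger than $2t$ can also be ignored, because their
expected number is at most $L^dF(2t)\to0$.

Let $A\subset[0,v]$ be a finite union of intervals. For a site $i$ of the cube, let $I_i$ indicate
that $i$ is the lexicographically first site of a component with $n\le2t$ and $\Delta/e_L\in A$. The
mean of $\sum_iI_i$ tends to $\int_A\gamma x^{\gamma-1}dx$. Each $I_i$ is independent of all the
indicators outside a neighborhood of $Ct^d$ sites. For $i\ne j$, the event $I_i=I_j=1$ requires two
distinct components. Conditioning on the first and using Eq.~(\ref{subgraph}) for the second, we
bound its probability by $f(t)^2$.

By the Chen-Stein theorem\cite{agg}, the total variation distance between the law of $\sum_iI_i$
and the Poisson law of the same mean is at most
$2\sum_{i,j}[I_i]_{\rm av}[I_j]_{\rm av}+2\sum_{i\ne j}[I_iI_j]_{\rm av}$, where $j$ runs over the
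neighborhood of $i$. This is at most $CL^dt^df(t)^2\to0$. Convergence of the means and of the void
probabilities for all such $A$ implies convergence to the Poisson process\cite{kallenberg}. This
proves statement (II).

The same density of states governs the specific heat per site at the temperature $T$. For a
component with $n\le1/(2T)$, the levels above the lowest two have total Boltzmann weight at most
$2^ne^{-1/T}\le e^{-1/(2T)}$. Larger components are exponentially rare in $1/T$. Hence
\be
c_v(T)=\int\Big(\frac E{2T}\Big)^2\cosh^{-2}\Big(\frac E{2T}\Big)\,dN(E)+O(e^{-c/T}).
\ee
We integrate by parts and use Eq.~(\ref{RV}). Dominated convergence applies because
$N(vT)/N(T)\le C\max(1,v^a)$ by Eq.~(\ref{weak}). The result is
\be
\lim_{T\to0}\frac{c_v(T)}{N(T)}=\frac\gamma4\int_0^\infty\frac{v^{\gamma+1}}{\cosh^2(v/2)}\,dv .
\ee
Thus the specific heat is regularly varying with index $d/z$, but $c_v(T)/T^{d/z}\to0$ whenever
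$\theta_*>0$.

\section{Discussion}
\label{sec:disc}

The extreme-value scenario of Refs.~[\onlinecite{jli}] and [\onlinecite{ik}] makes two predictions:
the shape of the gap distribution, and its scale $L^{-z}$. For chains they go together. We have
shown that in an interacting model in higher dimensions they separate. The Fr\'echet shape is
exact, together with its extension (\ref{Pq}) to the higher excitations. The scale exceeds $L^{-z}$
by at least a power of $\ln L$ when $\theta_*>0$, because two rare regions can be attached to each
other at many places.

This matters for the analysis of numerical data. A collapse of the gap distributions should be
sought by rescaling each size separately, for example by its median gap, rather than by $L^z$. By
Eq.~(\ref{log}), the estimate $-\ln e_L/\ln L$ lies below $z$ by at least
$(\theta/\gamma)\ln\ln L/\ln L$. The exponent $z$ is determined by the moment condition
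(\ref{gamma}), which plays the role of the equation $[(J/h)^{1/z}]_{\rm av}=1$ for the chain. We do
not have a closed form for it in $d\ge2$.

The proof covers every concentration $p<p_c$, with a bound on the fields that does not depend on
$p$. It uses the exact decoupling of the components and the uniform gap (\ref{gap}), and it needs
enough weak fields, as expressed by Eq.~(\ref{eta}). The conjecture therefore remains open for the
undiluted model, for strong fields, and for nonrandom fields. Equation (\ref{log}) is only a bound:
we have not determined the slowly varying factor $N(E)/E^{d/z}$, nor shown that it vanishes in the
borderline case $d=2$, $a=1$, $\gamma=1/2$. The inequalities (\ref{diff}) and (\ref{flat}) hold for
ferromagnets at arbitrary field strength, and may be useful for these problems.

\end{document}
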